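\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[A short construction of inertial manifolds]{A short construction of inertial manifolds for hyperbolic relaxations of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Chepyzhov, Kostianko and Zelik on Inertial Manifolds for the equation $\eb\Dt^2u+\Dt u+Au=F(u)$ under the sharp spectral gap condition. A single multiplier yields a shadowing lemma. The manifold, its exponential tracking property and its parabolic limit are obtained by applying this lemma to three kinds of approximate solutions. The same argument shows that the manifold is Lipschitz continuous in $\eb$ on the whole admissible interval.
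\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

For large times, a dissipative partial differential equation often behaves as if it had finitely many degrees of freedom. The notion of an Inertial Manifold (IM), introduced in \cite{FST}, makes this precise. An IM is a finite-dimensional invariant Lipschitz manifold such that every trajectory is exponentially asymptotic to a trajectory lying on it. The model problem of the theory is
\begin{equation}\label{0.par}
\Dt u+Au=F(u).
\end{equation}
Here $A$ is a positive self-adjoint operator with compact inverse in a real Hilbert space $H$, its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$, and $F:H\to H$ is globally Lipschitz with constant $L$. An $N$-dimensional IM for \eqref{0.par} exists if
\begin{equation}\label{0.gap}
\lambda_{N+1}-\lambda_N>2L,
\end{equation}
and this condition cannot be improved, see \cite{Mik,Rom} and the survey \cite{Zel}.

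We are concerned with the hyperbolic relaxation of \eqref{0.par},
\begin{equation}\label{0.main}
\eb\Dt^2u+\Dt u+Au=F(u),\qquad \eb\ge0.
\end{equation}
As a first order system, it has a linear part which is not self-adjoint and is singular at $\eb=0$. The earlier constructions \cite{MS,CGV} dealt with this by renorming the energy space, and did not reach \eqref{0.gap}; see also \cite{GC} for more general damping. Chepyzhov, Kostianko and Zelik \cite{CKZ} proved that \eqref{0.gap} is still sufficient when $\eb(3\lambda_{N+1}+\lambda_N)\le1$, and that the manifold is Lipschitz continuous in $\eb$ at $\eb=0$.

Their proof has several layers. The sharp bound for the linear problem is found by a Fourier transform in time and a minimization of the symbol in two regimes. Energy estimates are then derived separately, and the problem on a half-line is posed by means of spectral projectors depending on $\eb$. The manifold and the tracking property come from two fixed point arguments. Finally, the limit $\eb\to0$ requires higher order estimates for the equation differentiated in time. The Fourier approach was later extended to operators with Jordan cells in \cite{KZ}. Another general approach, due to Anikushin \cite{An1,An2}, obtains an implicit quadratic Lyapunov functional from resolvent bounds through the Frequency Theorem and then constructs the manifold geometrically.

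The aim of this paper is to prove the theorem of \cite{CKZ} with much less machinery. We test the linear equation once, with a multiplier whose coefficients are chosen so that the cross terms cancel. This gives the sharp constant and the energy estimate together, under a boundary condition which does not involve $\eb$. One contraction argument then shows that near every approximate solution of \eqref{0.main} there is an exact one. It remains to choose the approximate solution:
\begin{itemize}
\item a constant, or a trajectory plus a constant, gives the manifold;
\item a trajectory cut off in the past gives the exponential tracking;
\item a trajectory for a smaller value of $\eb$ gives the dependence on $\eb$.
\end{itemize}
The extra time derivative needed in the last case comes from comparing a trajectory with its own time shifts, so no higher order estimates are required.

The result is as follows; the notation is explained in Section \ref{s1}.

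\begin{theorem}\label{Th0}
Let $A$ and $F$ be as above, and let $N\in\mathbb N$ and $\eb$ satisfy
\begin{equation}\label{0.sg}
\lambda_{N+1}-\lambda_N>2L,\qquad 0\le\eb\le\eb_*:=\frac1{3\lambda_{N+1}+\lambda_N}.
\end{equation}
Then equation \eqref{0.main} has an $N$-dimensional IM $\M_\eb=M_\eb(P_NH)$ in the energy space $\E_\eb$. Moreover, for $0\le\delta\le\eb\le\eb_*$ and $p\in P_NH$,
\begin{equation}\label{0.lip}
\|M_\eb(p)-M_\delta(p)\|_{\E_\eb}\le C(\eb-\delta)\big(\|p\|_H+\|F(0)\|_H\big),
\end{equation}
where $C$ depends only on $L$, $\lambda_1$, $\lambda_N$ and $\lambda_{N+1}$.
\end{theorem}

With $\delta=0$ this is \cite[Theorem 1.1]{CKZ}, and the manifold is the same as the one constructed there. The case $\delta>0$ needs no additional work.

Several ingredients are borrowed. The Perron method in weighted $L^2$-spaces goes back to Miklav\v ci\v c \cite{Mik}. The choice of the weight and the use of a parabolic trajectory as an approximate solution are taken from \cite{CKZ}, and the cut-off in the tracking argument from \cite{Zel,CKZ}. Our multiplier adds a time derivative to the multiplier $Q_Nv-P_Nv$, which is standard in the cone conditions for parabolic equations \cite{MPS,Rom,Zel}. The resulting quadratic form is an explicit functional of the kind studied in \cite{An1}. Deriving shadowing from a linear estimate by a contraction is also classical, see \cite{Pal} and, for a weighted version, \cite{BD}. Our contribution is the particular multiplier and the reduction of the whole theorem to one lemma. The only result used without proof is the standard well-posedness of \eqref{0.main}.

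Section \ref{s1} fixes the spaces and the weight. The shadowing lemma and Theorem \ref{Th0} are proved in Section \ref{s2}. In Section \ref{s3} we weaken the restriction on $\eb$ and compare our coordinates on the manifold with those of \cite{CKZ}. The linear estimate is proved in the Appendix.

\section{Preliminaries}\label{s1}

We assume \eqref{0.sg} from now on and put $f_0:=\|F(0)\|_H$. The letter $C$ denotes constants which depend only on $L$, $\lambda_1$, $\lambda_N$, $\lambda_{N+1}$; in particular, they are independent of $\eb$.

Let $\{e_n\}$ be an orthonormal basis of $H$ with $Ae_n=\lambda_ne_n$. We write $u_n:=(u,e_n)$ and $H^s:=D(A^{s/2})$, with $\|u\|_{H^s}^2=\sum\lambda_n^su_n^2$. The orthoprojector onto the span of $e_1,\dots,e_N$ is $P_N$, and $Q_N:=1-P_N$. As in \cite{CKZ}, we put $\xi_u:=(u,\Dt u)$ and
$$
\|\xi_u\|^2_{\E_\eb}:=\eb\|\Dt u\|^2_H+\|\Dt u\|^2_{H^{-1}}+\|u\|^2_{H^1},
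$$
so that $\E_\eb=H^1\times H$ for $\eb>0$ and $\E_0=H^1\times H^{-1}$.

All equations are understood coefficientwise, in the sense of distributions in $t$. A \emph{trajectory} on an interval $I$ is a solution $u$ of \eqref{0.main} with $\xi_u\in C(I,\E_\eb)$. For $\eb=0$, initial data are always taken of the form $(u,F(u)-Au)$. Since $F$ is globally Lipschitz, every initial datum $\xi_0\in\E_\eb$ generates a unique trajectory on $\R_+$, see \cite[Chapter 6]{Pazy}. We write $S_\eb(t)\xi_0:=\xi_u(t)$.

The $H^{-1}$-norm of a time derivative will be estimated directly from the equation. If $\eb\Dt^2w+\Dt w+Aw=g$ on $[s,t]$ and $\eb>0$, then
\begin{equation}\label{1.layer}
\Dt w(t)=e^{-(t-s)/\eb}\Dt w(s)+\frac1\eb\int_s^te^{-(t-\tau)/\eb}\big(g(\tau)-Aw(\tau)\big)\,d\tau.
\end{equation}
For $\eb=0$ this formula is to be read as $\Dt w=g-Aw$.

\begin{lemma}\label{Lem1}
Every trajectory $u$ on $\R_+$ satisfies
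$$
\|\xi_u(t)\|_{\E_\eb}\le C\big(\|\xi_u(0)\|_{\E_\eb}+f_0\big),\qquad 0\le t\le1.
$$
\end{lemma}

\begin{proof}
For each $n$ we have
$$
\frac d{dt}\big(\eb(\Dt u_n)^2+\lambda_nu_n^2\big)=2\Dt u_n\big(F(u)_n-\Dt u_n\big)\le\tfrac12F(u)_n^2.
$$
Integrate, sum over $n$ and use $\|F(u)\|_H\le f_0+C\|u\|_{H^1}$. The Gronwall inequality then bounds $\eb\|\Dt u\|_H^2+\|u\|^2_{H^1}$. Formula \eqref{1.layer} with $s=0$ and $g=F(u)$ bounds $\|\Dt u\|_{H^{-1}}$.
\end{proof}

\begin{definition}\label{Def1}
Let $M:P_NH\to\E_\eb$ be a Lipschitz map such that the first component of $M(p)$ is projected by $P_N$ to $p$. The graph $\M=M(P_NH)$ is an \emph{Inertial Manifold} for \eqref{0.main} if

1) $S_\eb(t)\M=\M$ for all $t\ge0$;

2) there is $\theta>0$ such that for every initial datum $\xi_0$ one can find $\bar\xi_0\in\M$ with
\begin{equation}\label{1.track}
\|S_\eb(t)\xi_0-S_\eb(t)\bar\xi_0\|_{\E_\eb}\le Ce^{-\theta t}\big(\|\xi_0\|_{\E_\eb}+f_0\big),\qquad t\ge0.
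\end{equation}
\end{definition}

The term $f_0$ is absent in \cite{CKZ}, where $F(0)=0$ is assumed.

We now choose the weight. Let $\ell:=(\lambda_N+\lambda_{N+1})/2$, and let $k$ be the midpoint between $L$ and $(\lambda_{N+1}-\lambda_N)/2$. By \eqref{0.sg},
\begin{equation}\label{1.k}
k>L,\qquad \lambda_N+k\le\ell\le\lambda_{N+1}-k,\qquad \kappa:=1-\eb_*(4\ell+2k)>0.
\end{equation}
The assumptions \eqref{0.sg} will be used only through \eqref{1.k}. Put
$$
b:=\sqrt{1-4\eb\ell},\qquad \theta=\theta_\eb:=\frac{2\ell}{1+b}.
$$
Then $\theta_\eb\in[\ell,2\ell]$ increases with $\eb$, and
\begin{equation}\label{1.b}
1-2\eb\theta=b,\qquad \theta-\eb\theta^2=\ell,\qquad b^2\ge2\eb k+\kappa.
\end{equation}
In particular, $\eb\theta<1/2$, and $\theta$ is the smallest root of $\theta-\eb\theta^2=\ell$, as in \cite{CKZ}.

For $I=\R$ or $I=\R_-:=(-\infty,0]$, let $L^2_\theta(I)$ be the space of functions $h$ with $e^{\theta t}h\in L^2(I,H)$, with the corresponding norm. We measure right-hand sides and solutions by
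\begin{align*}
\|h\|_{Y_\eb}&:=\|h\|_{L^2_\theta(I)}+\operatorname*{ess\,sup}_{t\in I}e^{\theta t}\|h(t)\|_{H^{-1}},\\
\|w\|_{X_\eb}&:=\|\Dt w\|_{L^2_\theta(I)}+\sup_{t\in I}e^{\theta t}\|\xi_w(t)\|_{\E_\eb}.
\end{align*}
Note that $\|\Dt w\|_{Y_\eb}\le\|w\|_{X_\eb}$. Also, $\|h\|_{Y_\eb}\le C\sup_I\|h(t)\|_H$ if $I=\R_-$, or if $I=\R$ and $h$ vanishes for $t\ge1$.

\section{Inertial Manifolds}\label{s2}

We begin with the shadowing lemma. Its proof uses Lemma \ref{LemA} of the Appendix, which provides a solution operator $\mathcal L$ for the linear equation whose norm in $L^2_\theta(I)$ is at most $1/k$.

\begin{lemma}\label{Lem2}
Let $I=\R$ or $I=\R_-$. Suppose that $\xi_z\in C(I,\E_\eb)$ and that the residual
$$
r:=\eb\Dt^2z+\Dt z+Az-F(z)
$$
has finite $Y_\eb$-norm. Then there is exactly one trajectory $u$ on $I$ such that $u-z\in L^2_\theta(I)$ and, if $I=\R_-$, $P_Nu(0)=P_Nz(0)$. It satisfies
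$$
\|u-z\|_{X_\eb}\le C\|r\|_{Y_\eb}.
$$
\end{lemma}

\begin{proof}
The difference $w=u-z$ has to solve
$$
\eb\Dt^2w+\Dt w+Aw=g(w):=F(z+w)-F(z)-r,
$$
with $P_Nw(0)=0$ if $I=\R_-$. In $L^2_\theta(I)$ this is equivalent to $w=\mathcal Lg(w)$. The map $\mathcal L\circ g$ is a contraction with constant $L/k<1$. Hence there is a unique solution $w$, and $\|w\|_{L^2_\theta}\le(k-L)^{-1}\|r\|_{L^2_\theta}$. It follows that $\|g(w)\|_{L^2_\theta}\le C\|r\|_{L^2_\theta}$. By Lemma \ref{LemA} and the equation, $u=z+w$ is a trajectory, and \eqref{A.est} bounds all the terms of $\|w\|_{X_\eb}$ except the $H^{-1}$-norm of $\Dt w$.

For this last term, the bound on $\|w(t)\|_{H^1}$ gives
$$
\|g(w)(t)-Aw(t)\|_{H^{-1}}\le C\|w(t)\|_{H^1}+\|r(t)\|_{H^{-1}}\le Ce^{-\theta t}\|r\|_{Y_\eb}
$$
almost everywhere. This finishes the proof if $\eb=0$. If $\eb>0$, let $s\to-\infty$ in \eqref{1.layer}. The first term tends to zero because $\|\Dt w(s)\|_H=O(e^{-\theta s})$ and $\eb\theta<1/2$. The second is at most $C(1-\eb\theta)^{-1}e^{-\theta t}\|r\|_{Y_\eb}\le2Ce^{-\theta t}\|r\|_{Y_\eb}$ in $H^{-1}$.
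\end{proof}

Let $\K_\eb$ be the set of all trajectories on $\R_-$ which belong to $L^2_\theta(\R_-)$.

\begin{theorem}\label{Th1}
For every $p\in P_NH$ there is a unique $u=U_\eb(p)\in\K_\eb$ with $P_Nu(0)=p$. For all $p,q\in P_NH$,
\begin{equation}\label{2.U}
\|U_\eb(p)\|_{X_\eb}\le C(\|p\|_H+f_0),\qquad \|U_\eb(p+q)-U_\eb(p)\|_{X_\eb}\le C\|q\|_H.
\end{equation}
The map $M_\eb(p):=\xi_{U_\eb(p)}(0)$ defines an IM $\M_\eb=\{\xi_u(0):u\in\K_\eb\}$, with tracking exponent $\theta=\theta_\eb$.
\end{theorem}

\begin{proof}
\emph{Step 1. The graph.} Apply Lemma \ref{Lem2} on $\R_-$ to the constant $z\equiv p$, whose residual is $Ap-F(p)$. Constants belong to $L^2_\theta(\R_-)$, so we obtain the existence and uniqueness of $U_\eb(p)$ and the first estimate in \eqref{2.U}.

Next take $z=U_\eb(p)+q$. Its residual $Aq+F(U_\eb(p))-F(U_\eb(p)+q)$ is bounded in $H$ by $(\lambda_N+L)\|q\|_H$, and the trajectory given by the lemma is $U_\eb(p+q)$. This proves the second estimate. In particular, $M_\eb$ is Lipschitz.

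\emph{Step 2. Invariance.} Continue $u\in\K_\eb$ to a trajectory on $\R$. All its time shifts, restricted to $\R_-$, belong to $\K_\eb$. Thus $\xi_u(t)\in\M_\eb$ for all $t\in\R$, which gives $S_\eb(t)\M_\eb=\M_\eb$.

\emph{Step 3. Tracking.} Let $\xi_u(t)=S_\eb(t)\xi_0$, and fix a smooth function $\varphi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Apply Lemma \ref{Lem2} on $\R$ to $z=\varphi u$, extended by zero for $t<0$. Its residual
$$
r=(\eb\varphi''+\varphi')u+2\eb\varphi'\Dt u+\varphi F(u)-F(\varphi u)
$$
equals $-F(0)$ for $t\le0$ and vanishes for $t\ge1$. By Lemma \ref{Lem1}, $\|r\|_{Y_\eb}\le C(\|\xi_0\|_{\E_\eb}+f_0)$. We obtain a trajectory $\bar u$ on $\R$ with
$$
\bar u-z\in L^2_\theta(\R),\qquad\|\bar u-z\|_{X_\eb}\le C(\|\xi_0\|_{\E_\eb}+f_0).
$$
Since $z=0$ on $\R_-$, the point $\bar\xi_0:=\xi_{\bar u}(0)$ lies on $\M_\eb$. For $t\ge0$ we have $\bar u-u=(\bar u-z)-(1-\varphi)u$. The last term vanishes for $t\ge1$ and is bounded on $[0,1]$ by Lemma \ref{Lem1}. This proves \eqref{1.track}.
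\end{proof}

The next statement completes the proof of Theorem \ref{Th0}.

\begin{theorem}\label{Th2}
For $0\le\delta\le\eb\le\eb_*$ and $p\in P_NH$,
$$
\|U_\eb(p)-U_\delta(p)\|_{X_\eb}\le C(\eb-\delta)(\|p\|_H+f_0).
$$
In particular, \eqref{0.lip} holds.
\end{theorem}

\begin{proof}
Let $z=U_\delta(p)$ and $0<s\le1$. The shift $z(\cdot-s)$ belongs to $\K_\delta$, so it equals $U_\delta(P_Nz(-s))$. By the first estimate in \eqref{2.U},
$$
\|P_Nz(-s)-p\|_H\le\lambda_N^{1/2}\int_{-s}^0\|\Dt z\|_{H^{-1}}\,dt\le Cs(\|p\|_H+f_0).
$$
The second estimate then gives
$$
\|\Dt z(\cdot-s)-\Dt z\|_{Y_\delta}\le\|z(\cdot-s)-z\|_{X_\delta}\le Cs(\|p\|_H+f_0).
$$
Divide by $s$ and let $s\to0$. The difference quotients converge in the sense of distributions, and the $Y_\delta$-norm is lower semicontinuous under this convergence. Therefore
\begin{equation}\label{2.tt}
\|\Dt^2z\|_{Y_\delta}\le C(\|p\|_H+f_0).
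\end{equation}
In particular, $\Dt z$ is continuous in $H$, so $\xi_z\in C(\R_-,\E_\eb)$.

Since $\theta_\eb\ge\theta_\delta$ and $t\le0$, we have $z\in L^2_{\theta_\eb}(\R_-)$ and $\|\Dt^2z\|_{Y_\eb}\le\|\Dt^2z\|_{Y_\delta}$. The residual of $z$ in the equation with parameter $\eb$ is $(\eb-\delta)\Dt^2z$. Lemma \ref{Lem2} therefore applies, the trajectory it gives is $U_\eb(p)$, and the estimate follows from \eqref{2.tt}.
\end{proof}

\section{Concluding remarks}\label{s3}

The two observations below are not needed for Theorem \ref{Th0}. For the sharpness of \eqref{0.gap}, normal hyperbolicity and applications to damped wave equations, we refer to \cite[Section 4]{CKZ}.

\subsection{The restriction on the relaxation parameter}
The coefficient of $\|\Dt v\|_H^2$ in the key inequality \eqref{A.key} is bounded below by $1-\eb(4\ell+2k)$. As $k$ increases to half of the gap, $4\ell+2k$ tends to $3\lambda_{N+1}+\lambda_N$, which explains the constant in \eqref{0.sg}.

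We are not obliged to put $\ell$ in the middle of the gap. If $k$ is slightly larger than $L$ and $\ell=\lambda_N+k$, then \eqref{1.k} holds as soon as
$$
\lambda_{N+1}-\lambda_N>2L,\qquad \frac1{\eb_*}>4\lambda_N+6L.
$$
So Theorem \ref{Th0} remains true for every such $\eb_*$, with the same proof and with constants depending also on $\eb_*$. This is weaker than \eqref{0.sg}, since $4\lambda_N+6L<3\lambda_{N+1}+\lambda_N$. We do not claim that it is optimal.

\subsection{Spectral coordinates on the manifold}
In \cite{CKZ} the set $\M_\eb$ is parametrized not by $P_Nu$ but by
$$
\Lambda\xi_u:=\sum_{n=1}^N\frac{2\eb\Dt u_n+(1+b_n)u_n}{2b_n}\,e_n,\qquad b_n:=\sqrt{1-4\eb\lambda_n}\in[b,1].
$$
The $O(\eb)$ estimate in these coordinates, \cite[Theorem 3.3]{CKZ}, follows in the same way. Let $\eb>0$ and $\mu_n^\pm:=(-1\pm b_n)/(2\eb)$. For $n\le N$, the map $\Lambda$ vanishes on the solution $e^{\mu_n^-t}e_n$ of the homogeneous linear equation, but not on $e^{\mu_n^+t}e_n$.

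As in \cite{CKZ}, extend $h\in L^2_\theta(\R_-)$ by zero and let $w$ be the solution on $\R$ given by Lemma \ref{LemA}. For $t>0$ and $n\le N$, the coefficient $w_n$ is a multiple of $e^{\mu_n^-t}$, so $\Lambda\xi_w(0)=0$. Hence Lemma \ref{LemA} holds on $\R_-$ with this boundary condition, and Lemma \ref{Lem2} holds with the condition $\Lambda\xi_u(0)=\Lambda\xi_z(0)$. Taking $z$ constant shows that each $p\in P_NH$ equals $\Lambda\xi$ for exactly one point $\xi=\widetilde M_\eb(p)$ of $\M_\eb$.

Now take $z=U_0(p)+q$, where $q\in P_NH$ is determined by $\Lambda\xi_z(0)=p$. Since $\|\Lambda\xi_u-P_Nu\|_H\le C\eb\|\xi_u\|_{\E_0}$ and $(1+b_n)/(2b_n)\ge1$, we have $\|q\|_H\le C\eb(\|p\|_H+f_0)$. By \eqref{2.tt}, the $Y_\eb$-norm of the residual obeys the same bound. Thus
$$
\|\widetilde M_\eb(p)-M_0(p)\|_{\E_\eb}\le C\eb(\|p\|_H+f_0),\qquad 0<\eb\le\eb_*.
$$

\section*{Appendix. The key estimate for the linear equation}
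\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{proposition}{0}

\begin{lemma}\label{LemA}
Let $I=\R$ or $I=\R_-$, and let $h\in L^2_\theta(I)$. The equation
$$
\eb\Dt^2w+\Dt w+Aw=h,
$$
with the condition $P_Nw(0)=0$ if $I=\R_-$, has exactly one solution $w=\mathcal Lh$ in $L^2_\theta(I)$. It satisfies $w\in C(I,H^1)$, $\sqrt\eb\,\Dt w\in C(I,H)$, and
\begin{gather}
\|w\|_{L^2_\theta}\le k^{-1}\|h\|_{L^2_\theta},\label{A.sharp}\\
\|\Dt w\|_{L^2_\theta}+\sup_{t\in I}e^{\theta t}\big(\sqrt\eb\,\|\Dt w(t)\|_H+\|w(t)\|_{H^1}\big)\le C\|h\|_{L^2_\theta}.\label{A.est}
\end{gather}
\end{lemma}

\begin{proof}
Put $v=e^{\theta t}w$, $g=e^{\theta t}h$ and $B=A-\ell$. By \eqref{1.b}, the equation becomes
\begin{equation}\label{A.v}
\eb\Dt^2v+b\Dt v+Bv=g,
\end{equation}
to be solved in the unweighted space $L^2(I,H)$.

\emph{Step 1. Scalar equations.} The $n$th coefficient of \eqref{A.v} has characteristic polynomial $\eb\mu^2+b\mu+\lambda_n-\ell$. For $n\le N$ it has exactly one positive root $\nu_n$. All other roots, for all $n$, have negative real part. So the homogeneous scalar equations have no nonzero solutions in $L^2(\R)$, and in $L^2(\R_-)$ they have only the multiples of $e^{\nu_nt}$, $n\le N$. These are excluded by $P_Nv(0)=0$, which proves uniqueness.

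Suppose that $g$ has finitely many nonzero coefficients, each smooth and compactly supported in the interior of $I$. Variation of constants gives a smooth solution on $\R$ with finitely many modes, which decays exponentially at $\pm\infty$ together with its derivative. If $I=\R_-$, we subtract $\sum_{n\le N}v_n(0)e^{\nu_nt}e_n$ to meet the boundary condition. Such $g$ are dense in $L^2(I,H)$. It is therefore enough to prove the estimates for these solutions, since existence and continuity for general $g$ then follow by passing to the limit.

\emph{Step 2. The multiplier.} The operator $J:=Q_N-P_N$ is a self-adjoint isometry, and $JB\ge k$ by \eqref{1.k}. Define
$$
m:=b\Dt v+kJv,\qquad V:=b\big(\eb\|\Dt v\|^2_H+(Bv,v)\big)+2\eb k(\Dt v,Jv).
$$
We multiply \eqref{A.v} by $2m$ and subtract $\|m\|_H^2$. The two terms $2bk(\Dt v,Jv)$ cancel, and we are left with
$$
2(g,m)-\|m\|^2_H=\frac{dV}{dt}+b^2\|\Dt v\|^2_H-2\eb k(J\Dt v,\Dt v)+2k(JBv,v)-k^2\|v\|^2_H.
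$$
The left-hand side is at most $\|g\|^2_H$. Since $b^2-2\eb k\ge\kappa$ and $JB\ge k$,
\begin{equation}\label{A.key}
\frac{dV}{dt}+\kappa\|\Dt v\|^2_H+k^2\|v\|^2_H\le\|g\|^2_H.
\end{equation}
Using $2\eb k\le b^2$ once more, we have $2\eb k|(\Dt v,Jv)|\le\frac{\eb b}2\|\Dt v\|^2_H+bk\|v\|^2_H$. Hence
\begin{equation}\label{A.low}
V\ge b\Big(\frac\eb2\|\Dt v\|^2_H+\|v\|^2_{H^1}-(\ell+k)\|v\|^2_H\Big).
\end{equation}

\emph{Step 3. Integration.} The function $V$ vanishes at the infinite ends of $I$. If $I=\R_-$, then $V(0)\ge0$ by \eqref{A.low}, because $P_Nv(0)=0$ and $\lambda_{N+1}\ge\ell+k$. Integrating \eqref{A.key} over $I$, we get in both cases
$$
\kappa\|\Dt v\|^2_{L^2(I,H)}+k^2\|v\|^2_{L^2(I,H)}\le\|g\|^2_{L^2(I,H)}.
$$
This proves \eqref{A.sharp}, and also gives
$$
\|v(t)\|^2_H=2\int_{-\infty}^t(v,\Dt v)\,ds\le C\|g\|^2_{L^2(I,H)}.
$$
Integrating \eqref{A.key} over $(-\infty,t)$ gives $V(t)\le\|g\|^2_{L^2(I,H)}$. Since $b\ge\sqrt\kappa$, inequality \eqref{A.low} now yields
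$$
\eb\|\Dt v(t)\|^2_H+\|v(t)\|^2_{H^1}\le C\|g\|^2_{L^2(I,H)}.
$$
Estimate \eqref{A.est} follows, because $e^{\theta t}\Dt w=\Dt v-\theta v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} M. Anikushin, \emph{Frequency theorem for parabolic equations and its relation to inertial manifolds theory}, J. Math. Anal. Appl. 505 (2022); arXiv:2011.12031.

\bibitem{An2} M. Anikushin, \emph{Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces}, arXiv:2012.03821.

\bibitem{BD} L. Backes and D. Dragi\v cevi\'c, \emph{A general approach to nonautonomous shadowing for nonlinear dynamics}, arXiv:2012.06797.

\bibitem{CGV} V. Chepyzhov, A. Goritsky and M. Vishik, \emph{Integral manifolds and attractors with exponential rate for nonautonomous hyperbolic equations with dissipation}, Russ. J. Math. Phys. 12 (2005), 17--39.

\bibitem{CKZ} V. Chepyzhov, A. Kostianko and S. Zelik, \emph{Inertial manifolds for the hyperbolic relaxation of semilinear parabolic equations}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019), 1115--1142. Numbering refers to arXiv:1701.06533.

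\bibitem{FST} C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.

\bibitem{GC} A. Goritskii and N. Chalkina, \emph{Inertial manifolds for weakly and strongly dissipative hyperbolic equations}, J. Math. Sci. (N.Y.) 197 (2014), 291--302.

\bibitem{KZ} A. Kostianko and S. Zelik, \emph{Kwak transform and inertial manifolds revisited}, arXiv:1911.00698.

\bibitem{MPS} J. Mallet-Paret and G. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.

\bibitem{Mik} M. Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991), 437--456.

\bibitem{MS} X. Mora and J. Sol\`a-Morales, \emph{Inertial manifolds of damped semilinear wave equations}, RAIRO Mod\'el. Math. Anal. Num\'er. 23 (1989), 489--505.

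\bibitem{Pal} K. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations 55 (1984), 225--256.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{Rom} A. Romanov, \emph{Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations}, Russian Acad. Sci. Izv. Math. 43 (1994), 31--47.

\bibitem{Zel} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1245--1327.

\end{thebibliography}

\end{document}
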